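# Are large counts necessary? The saddlepoint likelihood for sparse counts and point patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

Saddlepoint likelihoods are justified by a limit in which the dimension is fixed and every count is large, yet they are applied to tables in which many counts are zero or one. We show that large counts are unnecessary for a broad class of latent Poisson models. The relevant small quantity is instead a bound $\epsilon$ on the chance that two given records come from the same individual. With $m$ records in total, the saddlepoint log-likelihood of order $J$ has error $O(m\epsilon^{J+1})$, apart from an explicit parameter-free constant, and so does its gradient. The bound is uniform in the dimension and holds even if every count equals one. It yields deterministic approximations of every order to the likelihood of a Poisson cluster process with overlapping clusters. For a point pattern with intensity of order $n$ that identifies the parameter, the saddlepoint maximum likelihood estimate (MLE) is efficient and lies within $O_P(n^{-2})$ of the true MLE. The discrepancy approximation of Oketch, Fewster and Goodman retains its $O_P(n^{-3})$ accuracy.

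## 1 Introduction

The saddlepoint approximation of Daniels (1954) turns a generating function into an approximate density or mass function. As a substitute for an intractable likelihood, it has been used for integer-valued time series, latent count models and branching processes (Pedeli et al., 2015; Zhang et al., 2019; Davison et al., 2021; Oketch et al., 2026). The cost of the substitution is the *discrepancy* between the true MLE and the saddlepoint MLE. For a sum of $n$ i.i.d. vectors of fixed dimension, with parameters identified by the mean, Goodman (2022) proved that the discrepancy is $O(n^{-2})$. Oketch et al. (2025) gave a computable approximation to it with error $O(n^{-3})$.

In that limit every count grows with $n$. Data often look quite different. A capture–recapture study with fifteen occasions has 32767 observable histories, so most are seen once or never. In a point pattern every count is one, and the dimension is the number of points. The high-dimensional theory of Tang and Reid (2021) and Katsevich (2025) does not reach these cases: it concerns densities, and its general error bounds in dimension $d$ require at least that $d^2/n\to0$.

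Here we prove that the whole saddlepoint expansion remains valid for such data, under the conditions of Section 5.1. Small counts do make the saddlepoint probability wrong, by a factor that can be exponential in the dimension. However, the leading part of this factor is just the error in Stirling's formula for the observed factorials, which does not involve the parameter. The remainder is small when each record has many possible partners.

The result applies in particular to Poisson cluster processes such as that of Neyman and Scott (1958). Their likelihood is a sum over all partitions of the observed points (Baudin, 1981), and inference usually relies on moment methods or simulation (Møller and Waagepetersen, 2004). We obtain explicit approximations to this sum, with error bounds that hold on windows of any size.

The closest precedents with unit counts are the determinant approximation to the permanent of McCullagh (2014), and the numerical observation of Streit (2015) that saddlepoint weights in multi-target tracking are accurate up to a global factor. Lee (2026) finds the first correction to a related partition sum for regular hypergraphs, in a different regime.

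Our proof avoids estimating an oscillatory integral in high dimensions. It starts from a Poincaré inequality for the unobserved partition, obtained by the Bochner method of Boudou et al. (2006) and Kondratiev et al. (2013) in the form given by Göbel et al. (2026); see also Chen et al. (2025). We then refine this rough concentration bound through exact integration-by-parts identities, a strategy familiar from random matrix theory (Borot and Guionnet, 2013).

## 2 The saddlepoint likelihood with exact factorials

### 2.1 Notation for latent counts and generating functions

An individual of type $a\in\mathbb N_0^d\setminus\{0\}$ contributes $a_i$ *records* to cell $i$. The numbers $Y_a$ of individuals of each type are independent Poisson variables with means $\lambda_a(\theta)$ and finite total mean $\gamma(\theta)$. The parameter $\theta$ lies in an open set $\Theta\subset\mathbb R^p$. We observe only $X=\sum_a aY_a$, as in Goodman (2022, Section 2.3).

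Write $z^a=\prod_i z_i^{a_i}$, and let $[z^a]$ extract a coefficient from a power series. The likelihood of $X=x$ is
$$
L(\theta)=e^{-\gamma(\theta)}[z^x]e^{F(z;\theta)},\qquad F(z;\theta)=\sum_a\lambda_a(\theta)z^a. \tag{1}
$$
Cells with $x_i=0$ are removed exactly by putting $z_i=0$ in $F$ and leaving $\gamma$ unchanged. We therefore take all $x_i\ge1$, and set $m=\sum_i x_i$. We assume that $\lambda_{e_i}>0$ for each unit vector $e_i$.

With $K(t)=F(e^t)-\gamma$, the saddlepoint $\hat z=e^{\hat t}$ solves $\hat z_i\partial_iF(\hat z)=x_i$. The saddlepoint likelihood is
$$
\hat L(\theta)=e^{F(\hat z)-\gamma}\,\hat z^{-x}\det(2\pi K'')^{-1/2},\qquad K''=K''(\hat t). \tag{2}
$$
The tilted model has generating function and factorial cumulants
$$
G(z)=F(\hat z_1z_1,\dots,\hat z_dz_d)=\sum_a p_az^a,\qquad \kappa_I=\partial_IG(\mathbf 1).
$$
Here $I=(i_1,\dots,i_k)$ is a list of cells, possibly with repeats, and $\partial_I=\partial_{i_1}\cdots\partial_{i_k}$. Thus $\kappa_i=x_i$ and $K''=\operatorname{diag}(x)(\mathrm{Id}+P)$, where $P_{ij}=\kappa_{ij}/x_i$.

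We write $\partial_\theta^\beta$ for a partial derivative of order $|\beta|$, and $\|\cdot\|_\infty$ for the maximum norm of a vector or the maximum absolute row sum of a matrix.

### 2.2 Higher-order approximations and the discrepancy

Fix $x$, and let $G$ and $\phi$ be analytic near the closed unit polydisc. Since $p_{e_i}>0$, the real part of $G$ has a unique, non-degenerate maximum on the unit torus, at $\mathbf 1$. The classical expansion (Hörmander, 1990, Theorem 7.7.5) states that, as $N\to\infty$,
$$
[z^{Nx}]\,\phi\, e^{N\{G-G(\mathbf 1)\}}\sim\det(2\pi NK'')^{-1/2}\sum_{j\ge0}N^{-j}D_j\phi, \tag{3}
$$
locally uniformly in parameters. Here $D_0\phi=\phi(\mathbf 1)$, and $D_j\phi$ is a linear combination of derivatives of $\phi$ at $\mathbf 1$ of order at most $2j$. Its coefficients are polynomials in the $\kappa_I$ and the entries of $(K'')^{-1}$.

The usual correction terms are defined by $\log\sum_jN^{-j}D_j1\sim\sum_{j\ge1}T_jN^{-j}$. In particular, $T_1$ is the term $T_X$ of Oketch et al. (2025). The error in Stirling's formula is
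$$
\sigma(k)=\log\frac{k!}{(2\pi k)^{1/2}(k/e)^k}\sim\sum_{j\ge1}\sigma_jk^{-j},\qquad \sigma_1=\tfrac1{12}.
$$

**Definition 1 (Saddlepoint likelihood of order $J$).** Put
$$
\tilde T_0=-\tfrac12\log\det(\mathrm{Id}+P),\qquad \tilde T_j=T_j+\sigma_j\sum_i x_i^{-j}\quad(j\ge1),
$$
and define
$$
\log\hat L_J=\log\hat L-\sum_i\sigma(x_i)+\sum_{j=1}^{J-1}\tilde T_j. \tag{4}
$$

This differs from the usual approximation of order $J$ by a constant that does not depend on $\theta$.

**Definition 2 (Discrepancy; Oketch et al., 2025).** Let $\hat\theta_{\rm true}$ maximize $L$ and let $\hat\theta_{\rm spa}$ maximize $\hat L$. The discrepancy and its approximation are
$$
\delta=\hat\theta_{\rm true}-\hat\theta_{\rm spa},\qquad
\hat\delta=-\{\nabla_\theta^2\log\hat L(\hat\theta_{\rm spa})\}^{-1}\nabla_\theta T_1(\hat\theta_{\rm spa}).
$$

### 2.3 Considerations for point patterns

Now let records take values in a $\sigma$-finite measure space $(S,\nu)$. Suppose that clusters of $k$ records form a Poisson process with intensity $n\,w_k(y_1,\dots,y_k;\theta)\,\nu^k(dy)/k!$. The $w_k$ are symmetric, $w_1>0$, and the total intensity $\gamma$ is finite.

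We observe the pooled records $y_1,\dots,y_m$ without cluster labels. The likelihood is $e^{-\gamma}\sum_\pi\prod_{B\in\pi}nw_{|B|}(y_B)$, summed over partitions $\pi$ of $\{1,\dots,m\}$. This equals (1) with $d=m$, $x=\mathbf 1$ and
$$
F(z)=n\sum_{k\ge1}\frac1{k!}\sum_{i_1,\dots,i_k=1}^m w_k(y_{i_1},\dots,y_{i_k})\,z_{i_1}\cdots z_{i_k}. \tag{5}
$$
Definitions 1 and 2 therefore apply to point patterns. If $S$ is finite, (5) is the model of Section 2.1 with each cell split into its records. Appendix 1 shows that this splitting leaves $L/\hat L_J$ unchanged.

Our conditions will involve the ratios
$$
r_k(y_1,\dots,y_k;\theta)=w_k(y_1,\dots,y_k;\theta)\Big/\prod_{l=1}^kw_1(y_l;\theta).
$$

## 3 Explicitly computable examples

### 3.1 Singles and pairs in one cell

Take $d=1$ and $G(z)=(1-s)xz+sxz^2/2$, so that a proportion $s$ of the records come in pairs. The second, third and fourth tilted cumulants are $x(1+s)$, $x(1+3s)$ and $x(1+7s)$, which gives
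$$
\tilde T_1=\frac{s^2(s-9)}{12x(1+s)^3}.
$$
When $x=1$, the likelihood is explicit and
$$
\log L-\log\hat L_1=\log(1-s)+\tfrac12s+\tfrac12\log(1+s)=-\tfrac34s^2+O(s^3)=\tilde T_1+O(s^3).
$$
Thus a correction derived for $x\to\infty$ gives the leading error at $x=1$, provided that $s$ is small.

For $d$ independent copies of this model, $m=dx$ and the small parameter of Section 5 is $\epsilon=s/x$. The error of $\hat L_1$ then has exact order $m\epsilon^2$, both when $x=1$ and $s\to0$, and when $s\in(0,1)$ is fixed and $x\to\infty$.

At $s=1$ only even counts occur, and for a single cell $L/\hat L_1\to2$ as $x\to\infty$. Some condition excluding periodicity is therefore necessary.

### 3.2 Capture–recapture with misidentification

Consider model $M_{t,\alpha}$ (Zhang et al., 2019) with a Poisson population size. Let $o_t$ be the odds of capture on occasion $t$, let $\alpha$ be the probability of correct identification, and let $n\eta$ be the expected number of animals never caught.

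An animal identified correctly on a set $A$ of occasions, and misidentified on a disjoint set $B$, yields the record $A$, if non-empty, and a record $\{t\}$ for each $t\in B$. The expected number of such animals is $n\eta\,\alpha^{|A|}(1-\alpha)^{|B|}\prod_{t\in A\cup B}o_t$. For $k$ disjoint records it follows that
$$
r_k=\Big(\frac{1-\alpha}{\eta}\Big)^{k-1}\times
\begin{cases}1&\text{if exactly one record has several captures,}\\ 1+(k-1)\alpha&\text{if none does.}\end{cases}
$$
In all other cases $r_k=0$. These values involve neither the number of occasions nor the rarity of any history.

### 3.3 Neyman–Scott processes

Unobserved parents form a Poisson process on $\mathbb R^D$ with intensity $n\eta(c;\theta)$. A parent at $c$ has a Poisson process of offspring with intensity $f(y-c;\theta)$, and offspring are observed in a bounded window $W$. With $f_W(c)=\int_Wf(y-c)\,dy$,
$$
w_k=\int\eta(c)e^{-f_W(c)}\prod_{l=1}^kf(y_l-c)\,dc,\qquad \gamma=n\int\eta(c)\{1-e^{-f_W(c)}\}\,dc.
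$$
The series (5) sums to
$$
F(z)=n\int\eta(c)e^{-f_W(c)}\Big[\exp\Big\{\sum_{i=1}^mz_if(y_i-c)\Big\}-1\Big]dc. \tag{6}
$$

## 4 Computational details

The saddlepoint minimizes the strictly convex function $F(e^t)-\sum_it_ix_i$. Evaluating $\hat L_1$ therefore requires one convex minimization and one determinant. In (6), every derivative of $F$ is a single integral over the parent location, whatever the number of points.

Each $T_j$ is a finite sum of contractions of derivatives of $K$ with $(K'')^{-1}$. Given those derivatives, $\hat L_J$ has cost polynomial in $d$ for fixed $J$. The Stirling terms in (4) affect neither estimates nor likelihood ratios, so existing algorithms for $\hat\theta_{\rm spa}$ and $\hat\delta$ need no adjustment.

## 5 Theoretical analysis and asymptotics

### 5.1 Regularity conditions

We assume that the saddlepoint exists and that the $\kappa_I$ are three times continuously differentiable on $\Theta$, as are $\gamma$ and $\log\hat L$. We require constants $\rho,M\ge1$ and $0<\epsilon\le1$, and non-negative symmetric arrays $g_I$ not depending on $\theta$, such that the following hold on $\Theta$.

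**(C1)** $p_{e_i}\ge x_i/\rho$ for all $i$.

**(C2)** $|\partial_\theta^\beta\kappa_{i_1\dots i_k}|\le x_{i_1}\cdots x_{i_k}\,g_{i_1\dots i_k}$ for $k\ge1$ and $|\beta|\le3$. Also, for all $i$,
$$
\sum_{k\ge0}\frac{(4\rho)^k}{k!}\sum_{j_1,\dots,j_k}g_{ij_1\dots j_k}\,x_{j_1}\cdots x_{j_k}\le M.
$$

**(C3)** $g_{Ij}\le\epsilon g_I$ for every non-empty list $I$ and every $j$.

**(C4)** $\|(\mathrm{Id}+sP)^{-1}\|_\infty\le M$ for $0\le s\le1$.

Condition (C1) says that each record has an appreciable chance of being the only one from its individual, which excludes periodicity. Condition (C2) is an exponential moment bound on the number of records per individual.

The essential condition is (C3). The ratio $\kappa_I/(x_{i_1}\cdots x_{i_k})$ is the saddlepoint estimate of the probability that $k$ specified records share an individual. Each additional record reduces the bound on this probability by a factor $\epsilon$.

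Condition (C4) expresses stability of the saddlepoint equation. It holds automatically for the cluster processes of Sections 5.3 and 5.4.

### 5.2 Accuracy for arbitrary counts

Our main result is proved in Appendix 1.

**Theorem 1.** *For each $J\ge1$ there are constants $\epsilon_0>0$ and $C$, depending only on $J$, $\rho$ and $M$, such that if (C1)–(C4) hold with $\epsilon\le\epsilon_0$, then throughout $\Theta$*
$$
\big|\partial_\theta^\beta(\log L-\log\hat L_J)\big|\le Cm\epsilon^{J+1}\qquad(|\beta|\le1), \tag{7}
$$
$$
|\partial_\theta^\beta\tilde T_j|\le Cm\epsilon^{j+1}\qquad(0\le j<J,\ |\beta|\le3). \tag{8}
$$

There is no restriction on the dimension, on the counts, or on the size of $m$ relative to $\epsilon$. In the classical limit, $m\asymp n$ and $\epsilon\asymp1/n$, so (7) gives the familiar order $n^{-J}$. Section 3.1 shows that the bound for $J=1$ is sharp both for large counts and for unit counts.

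The next theorem, also proved in Appendix 1, translates (7) to the parameter scale.

**Theorem 2.** *Assume the hypotheses of Theorem 1 for $J=1,2$. Restrict $\theta$ to a closed ball in $\Theta$ on which $-\nabla_\theta^2\log\hat L\succeq\ell\,\mathrm{Id}$, where $\ell>0$. Then every true MLE satisfies*
$$
|\delta|\le Cm\epsilon^2/\ell.
$$
*Suppose also that both MLEs are interior, that $\ell\ge m/M$, and that the third derivatives of $\log\hat L$ are bounded by $M\ell$ on the ball. Then*
$$
|\delta|\le C\epsilon^2,\qquad|\delta-\hat\delta|\le C\epsilon^3.
$$
*The constants depend only on $\rho$, $M$ and $p$.*

The curvature hypotheses concern only the computable likelihood $\hat L$. When the information is of the smaller order $m\epsilon$, the first bound gives $\delta=O(\epsilon)$. This matches the rate found by Oketch et al. (2025, Theorem 3) for parameters that affect the variance but not the mean.

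### 5.3 Asymptotics for cluster processes without identifiability

In the setting of Section 2.3, give each record a location through a map $v:S\to\mathbb R^D$, and let the $w_k$ be three times continuously differentiable in $\theta$. The following theorem is proved in Appendix 2.

**Theorem 3.** *Suppose that, for all $k\ge1$, $|\beta|\le3$ and $\theta\in\Theta$,*
$$
|\partial_\theta^\beta r_k(y_1,\dots,y_k;\theta)|\le M^k\int_{\mathbb R^D}\prod_{l=1}^ke^{-|v(y_l)-c|}\,dc. \tag{9}
$$
*Consider any pattern with at most $Mn$ records located in each unit cube of the integer grid. For $n\ge n_0$, conditions (C1)–(C4) hold with $\epsilon=C/n$ and with constants depending only on $M$ and $D$. Consequently,*
$$
\sup_{\theta\in\Theta}\big|\partial_\theta^\beta(\log L-\log\hat L_J)\big|\le Cm/n^{J+1}\qquad(|\beta|\le1). \tag{10}
$$
*Here $n_0$ and $C$ depend only on $J$, $M$ and $D$.*

The pattern need not have been generated by the model. If $v$ is constant, the hypotheses ask only that $r_k$ and its derivatives grow at most exponentially in $k$, and that $m=O(n)$.

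**Example 1.** In Section 3.2, suppose that $\eta$ is bounded away from zero and $m=O(n)$. Then the saddlepoint score has error $O(1/n)$ in each coordinate, uniformly in the number of occasions and however many histories are seen once or never.

**Example 2.** In Section 3.3, suppose that $\eta$ and $\int f$ are bounded away from zero, and that $|\partial_\theta^\beta\eta|\le C$ and $|\partial_\theta^\beta f(y)|\le Ce^{-|y|}$ for $|\beta|\le3$. This includes Gaussian dispersal with parameters in a compact set. Then $w_1$ is bounded below, and (9) holds with $v(y)=y$ and a constant independent of $W$.

Let $N_W$ be the number of grid cubes meeting $W$. The count in one cube has log moment generating function $O(n)$ at argument 1. For large $M$, the condition on the pattern therefore fails with probability at most $N_We^{-n}$. Otherwise (10) gives an error $O(N_W/n^J)$.

Hence, for any window of size polynomial in $n$, some fixed order $J$ gives $\sup_\theta|L/\hat L_J-1|\to0$ in probability. All likelihood ratios then agree asymptotically. So do the two posterior distributions, in total variation, under any proper prior on $\Theta$.

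### 5.4 Asymptotics when the intensity identifies the parameter

Finally, fix $S$ and let $n\to\infty$ through the integers. The pattern is then a sum of $n$ i.i.d. point processes. Each summand has intensity $\mu$ and second factorial cumulant density $\mu_2$, where
$$
\mu(y;\theta)=\sum_{k\ge0}\frac1{k!}\int w_{k+1}(y,\cdot)\,d\nu^k,\qquad
\mu_2(y,y';\theta)=\sum_{k\ge0}\frac1{k!}\int w_{k+2}(y,y',\cdot)\,d\nu^k.
$$
Its covariance operator is $\mathcal Cf=\mu f+\int\mu_2(\cdot,y')f(y')\,\nu(dy')$. The following theorem is also proved in Appendix 2.

**Theorem 4.** *Let $\nu$ be finite, and suppose that $w_1\ge1/M$ and $|\partial_\theta^\beta w_k|\le M^k$ for $|\beta|\le3$ near $\theta_0$. Suppose that the pattern is drawn from the model at $\theta_0$, and that the components of $\dot\mu=\nabla_\theta\mu(\cdot;\theta_0)$ are linearly independent in $L^2(\nu)$.*

*With $\theta$ restricted to a suitable closed ball about $\theta_0$, the saddlepoint MLE is unique with probability tending to one. For any choice of true MLE,*
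$$
\delta=O_P(n^{-2}),\qquad\delta=\hat\delta+O_P(n^{-3}). \tag{11}
$$
*Moreover, the model is locally asymptotically normal with information $\mathcal I=\int\dot\mu\,(\mathcal C^{-1}\dot\mu)^T d\nu$, evaluated at $\theta_0$, and*
$$
n^{1/2}(\hat\theta_{\rm spa}-\theta_0)\to N(0,\mathcal I^{-1})\quad\text{in distribution.}
$$

The rates in (11) are those of Oketch et al. (2025, Theorem 1), although the dimension is now of order $n$ and every count is one.

Our results assume a Poisson number of individuals, so they do not cover a multinomial model with fixed index. They also do not treat random patterns on growing windows with $n$ held fixed. We have not attempted to obtain numerically useful constants.

## Appendix 1

### Proof of Theorems 1–2

Throughout, $\epsilon$ is sufficiently small. The constant $C$ may change from line to line, and depends only on $J$, $\rho$, $M$ and any fixed exponent in the statement at hand.

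#### Reduction to unit counts

Define
$$
\mathcal E_N=\log[z^{Nx}]e^{N\{G-G(\mathbf 1)\}}-\sum_i\log\frac{e^{-Nx_i}(Nx_i)^{Nx_i}}{(Nx_i)!}.
$$
By (1)–(4) and Stirling's series,
$$
\mathcal E_N\sim\sum_{j\ge0}\tilde T_jN^{-j},\qquad\log L-\log\hat L_J=\mathcal E_1-\sum_{j<J}\tilde T_j. \tag{A1}
$$

Replace each $z_i$ in $G$ by the average of $x_i$ new variables, and give each new variable the count 1. The coefficient in $\mathcal E_N$ is multiplied by $\prod_i(Nx_i)!/(N!^{\,x_i}x_i^{Nx_i})$, and so is the product of Poisson probabilities. Hence every $\mathcal E_N$, and therefore every $\tilde T_j$, is unchanged.

The new factorial cumulants are $\kappa_I/(x_{i_1}\cdots x_{i_k})$, so (C1)–(C3) persist. The new matrix $P$ acts as the old one on vectors that are constant within cells, and annihilates vectors whose cell averages are zero. Thus (C4) persists with $M+2$ in place of $M$.

We may therefore assume that $x=\mathbf 1$ and $d=m$. We identify a set $B\subset\{1,\dots,m\}$ with its indicator vector, and write $p_i=p_{\{i\}}$ and $u=z-\mathbf 1$.

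We record three consequences of (C2) and (C3). First, $p_B\le\kappa_B\le g_B$ because $G$ has non-negative coefficients. Hence, for fixed $q$ and $i\ne j$,
$$
\sum_{B\ni i}|B|^q\rho^{|B|}p_B\le C,\qquad\sum_{B\ni i,j}|B|^q\rho^{|B|}p_B\le C\epsilon. \tag{A2}
$$

Second, $G$ converges on the polydisc of radius $1+4\rho$. With $\bar g_I=\sum_{k\ge0}(\rho^k/k!)\sum_{j_1,\dots,j_k}g_{Ij_1\dots j_k}$, Taylor expansion about $\mathbf 1$ gives
$$
|\partial_IG|\le\bar g_I\ \text{ on }[0,1+\rho]^m,\qquad\bar g_{Ij}\le\epsilon\bar g_I,\qquad\sum_{j_1,\dots,j_k}\bar g_{ij_1\dots j_k}\le Mk!. \tag{A3}
$$

Third, let $h_i(z)=\sum_{B\ni i}p_Bz^{B\setminus\{i\}}$. In the Taylor series of $\partial_iG$ about $0$, the terms missing from $h_i$ are those whose list $(i,j_1,\dots,j_k)$ has a repeat. There are at most $k^2$ choices of a repeated pair of positions, and deleting one of the two gains a factor $\epsilon$. Thus
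$$
|\partial_iG-h_i|\le C\epsilon\quad\text{on }[0,\rho]^m. \tag{A4}
$$

#### Concentration of the unobserved partition

Let $\pi$ be a random partition of the records, with probability proportional to $\prod_{B\in\pi}p_B$. Put
$$
\xi_i=1(\{i\}\in\pi)/p_i\in[0,\rho],\qquad c_B=p_B\xi^B.
$$
When $c_B>0$, let $\pi^B$ be the partition obtained by merging the singletons in $B$, and let $\nabla_Bf=f(\pi^B)-f(\pi)$. Since $\Pr(\pi^B)=c_B(\pi)\Pr(\pi)$,
$$
E\{1(B\in\pi)f(\pi)\}=E\{c_Bf(\pi^B)\}. \tag{A5}
$$

**Lemma A1.** *For every $f$, $\ \operatorname{var}f\le2E\sum_{|B|\ge2}c_B(\nabla_Bf)^2$.*

*Proof.* We use the Bochner argument credited in Section 1. All sums are over sets of size at least two.

Consider the chain that merges $B$ at rate $c_B$, and breaks each non-singleton block into singletons at rate 1. It is irreducible and reversible, and its generator $\mathcal A$ satisfies $-E(f\mathcal Af')=E\sum_Bc_B\nabla_Bf\,\nabla_Bf'$.

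Let $\mathcal A_B$ generate the same chain on the complement of $B$. Comparing the moves available from $\pi$ and from $\pi^B$ gives, when $c_B>0$,
$$
\nabla_B\mathcal Af=\mathcal A_B\nabla_Bf-\nabla_Bf-\sum_{B':B'\cap B\ne\emptyset}c_{B'}\nabla_{B'}f.
$$
Given $c_B>0$, the value of $c_B$ is constant and the rest of the partition has the stationary law of $\mathcal A_B$. Hence $E(c_B\nabla_Bf\,\mathcal A_B\nabla_Bf)\le0$. Writing $f_B=\nabla_Bf$, we obtain
$$
E(\mathcal Af)^2\ge E\sum_Bc_Bf_B^2+E\sum_{B,B'}1(B\cap B'\ne\emptyset)\,c_Bc_{B'}f_Bf_{B'}.
$$

The indicator equals $|B\cap B'|-(|B\cap B'|-1)_+$. The first part contributes $\sum_i(\sum_{B\ni i}c_Bf_B)^2\ge0$. For the second, $(|B\cap B'|-1)_+$ is at most the number of pairs in $B\cap B'$, and
$$
2|f_Bf_{B'}|\le f_B^2|B'|^2/|B|^2+f_{B'}^2|B|^2/|B'|^2.
$$
By (A2), its contribution is at most $C\epsilon\sum_Bc_Bf_B^2$ in absolute value.

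Thus $E(\mathcal Af)^2\ge-\frac12E(f\mathcal Af)$. Applying this to eigenfunctions shows that the spectral gap is at least $\frac12$. ∎

**Lemma A2.** *For fixed $q\ge1$ and every $i$, $\ E|\partial_iG(\xi)-1|^q\le C\epsilon^{q/2}$.*

*Proof.* By (A4), it suffices to treat $h_i=h_i(\xi)$. Let $\omega_{ij}=\sum_{B\ni i,j}\rho^{|B|}p_B$ for $j\ne i$, and let $\omega_{ii}=0$. By (A2), $\omega_{ij}\le C\epsilon$ and $\sum_j\omega_{ij}\le C$.

For $f=h_i-Eh_i$ we have $|\nabla_Bf|\le\sum_{j\in B}\omega_{ij}$. Hence, for fixed $k$,
$$
\sum_Bc_B|\nabla_Bf|^k\le\sum_j\omega_{ij}^k\sum_{B\ni j}|B|^{k-1}\rho^{|B|}p_B\le C\epsilon^{k-1}.
$$
Lemma A1 gives $Ef^2\le C\epsilon$. Applying it to $f^k$, and using $(Ef^k)^2\le Ef^2\,Ef^{2k-2}$, gives
$$
Ef^{2k}\le C(\epsilon Ef^{2k-2}+\epsilon^{2k-1}).
$$
By induction, $Ef^{2k}\le C\epsilon^k$.

It remains to locate the mean. Put $y_i=1/Eh_i$, which lies in $(0,\rho]$ because $h_i\ge p_i$. For a set $A$ not containing $i$, apply (A5) to the function $\xi^A$ and sum over $B\ni i$. Since $\sum_{B\ni i}c_B=\xi_ih_i$,
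$$
|E\{(1-\xi_ih_i)\xi^A\}|=\Big|E\sum_{B\ni i}c_B\nabla_B\xi^A\Big|\le\rho^{|A|}\sum_{j\in A}\omega_{ij}.
$$
Replacing $h_i$ by its mean yields $|E\xi^{A\cup\{i\}}-y_iE\xi^A|\le C(1+|A|)\rho^{|A|}\epsilon^{1/2}$. Induction on $|A|$ then gives
$$
|E\xi^A-y^A|\le C|A|^2\rho^{|A|}\epsilon^{1/2}.
$$
Substituting into $Eh_i$, and using (A2) and (A4), we find
$$
y_i\partial_iG(y)=1+b_i,\qquad\|b\|_\infty\le C\epsilon^{1/2}. \tag{A6}
$$

Now write
$$
z_i\partial_iG(z)-1=\{(\mathrm{Id}+P)u\}_i+R_i(u). \tag{A7}
$$
We have $R(0)=0$, and (A3) gives $\|R'(u)\|_\infty\le C\|u\|_\infty$ for $\|u\|_\infty\le1$. By (C4), the map $u\mapsto(\mathrm{Id}+P)^{-1}\{b-R(u)\}$ is a contraction of the ball $\|u\|_\infty\le2M\|b\|_\infty$. Its fixed point gives a positive solution $\mathbf 1+u$ of (A6).

By (C1), the function $t\mapsto G(e^t)$ is strictly convex, so its gradient is injective. Therefore $y=\mathbf 1+u$, and $Eh_i=1+O(\epsilon^{1/2})$. ∎

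#### A preliminary moment bound

For a power series $\phi$, define
$$
\mathcal L\phi=\frac{[z^{\mathbf 1}]\,\phi e^G}{[z^{\mathbf 1}]\,e^G}.
$$
Then $\mathcal Lz^B=E\xi^B$ for every set $B$, and $\mathcal L$ annihilates monomials containing a square. Thus $\mathcal L\phi=E\phi^\flat(\xi)$, where $\phi^\flat$ is obtained from $\phi$ by deleting all such monomials.

The operator $z_i\partial_i$ preserves the coefficient of $z^{\mathbf 1}$. Applying it to $\phi e^G$ gives the exact identity
$$
\mathcal L\{(z_i\partial_iG-1)\phi\}+\mathcal L(z_i\partial_i\phi)=0. \tag{A8}
$$

**Lemma A3.** *Fix $q\ge1$. If $V$ and $A$ are disjoint sets with $|V|=q$, then*
$$
|\mathcal L(u^Vz^A)|\le C\rho^{|A|}(1+|A|)^q\epsilon^{q/2}.
$$

*Proof.* Let $\tilde G=G-\sum_iz_i$. Identity (A8) reads $\mathcal L(u_i\phi)=-\mathcal L\{z_ie^{-\tilde G}\partial_i(e^{\tilde G}\phi)\}$. Using it once for each $i\in V$ gives
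$$
\mathcal L(u^Vz^A)=(-1)^q\mathcal L\big(z^{V\cup A}e^{-\tilde G}\partial_Ve^{\tilde G}\big).
$$
The function $e^{-\tilde G}\partial_Ve^{\tilde G}$ is the sum of the products $\Phi=\prod_{l=1}^s\partial_{V_l}\tilde G$ over partitions $\{V_1,\dots,V_s\}$ of $V$. Fix one such product. Then
$$
\mathcal L(z^{V\cup A}\Phi)=E\{\xi^{V\cup A}\Phi^\flat(\xi')\},
$$
where $\xi'$ is $\xi$ with its coordinates in $V\cup A$ set to zero.

In one variable, $f^\flat(y)=f(y)-\int_0^y(y-y')f''(y')\,dy'$. Applying this in every coordinate gives
$$
|\Phi^\flat(\xi')|\le\sum_{k\ge0}\frac{\rho^{2k}}{k!}\sum_{j_1,\dots,j_k\text{ distinct}}\sup\big|\partial_{j_1}^2\cdots\partial_{j_k}^2\Phi\big|. \tag{A9}
$$
The supremum is over points of $[0,\rho]^m$ that agree with $\xi'$ outside $j_1,\dots,j_k$.

There are at most $q^{2k}$ ways to assign the $2k$ derivatives to the $s$ factors. Fix one. Call a factor *untouched* if $|V_l|=1$ and it receives no derivative. The number $s_0$ of untouched factors satisfies $s_0\ge q-2(q-s)-2k$.

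Put $\chi=1+\epsilon^{-1/2}\max_{i\in V}|\partial_iG(\xi)-1|$. The evaluation point differs from $\xi$ in at most $q+|A|+k$ coordinates, and $\bar g_{ij}\le M\epsilon$. Each untouched factor is therefore at most $C\chi(1+|A|)(1+k)\epsilon^{1/2}$ in absolute value.

Bound every other factor by $\bar g$, as in (A3). Delete the second copy of each of $j_1,\dots,j_k$, and all but one element of each $V_l$. This gains $\epsilon^{k+q-s}$. Each of $j_1,\dots,j_k$ now occurs exactly once, so the sum over them is at most $M^qk!$.

The total power of $\epsilon$ is $k+q-s+s_0/2\ge\max(k,q/2)$. Hence (A9) is at most
$$
C\chi^q(1+|A|)^q\sum_{k\ge0}(\rho q)^{2k}(1+k)^q\epsilon^{\max(k,q/2)}\le C\chi^q(1+|A|)^q\epsilon^{q/2}.
$$
Finally, $E\chi^q\le C$ by Lemma A2. ∎

The individual variables $u_i$ are not small, so we need norms that discount repeated indices. Set $k_0=4(J+1)$. For a list $I$, let $\operatorname{rep}(I)$ be its length minus its number of distinct entries, and let $u^I=\prod_lu_{i_l}$. For a linear functional $\mathcal M$, define
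$$
\varpi(I)=\epsilon^{-\min\{\operatorname{rep}(I),k_0\}},\qquad\|\mathcal M\|_k=\max_{|I|=k}|\mathcal Mu^I|/\varpi(I).
$$
We claim that
$$
\|\mathcal L\|_k\le C(3\rho)^k\epsilon^{J+1}\qquad(k\ge k_0). \tag{A10}
$$
Since $(u_j^c)^\flat=\pm(1-cz_j)$ and $1+c\rho\le(2\rho)^c$, we always have $|\mathcal Lu^I|\le(2\rho)^k$. This suffices when $\operatorname{rep}(I)>J$.

Otherwise, at least $k-2J\ge2J+2$ entries of $I$ occur only once. Take $2J+2$ of them as $V$, replace the remaining factors $u_j^c$ by $\pm(1-cz_j)$, and apply Lemma A3 to each resulting monomial. This gives $|\mathcal Lu^I|\le C(1+k)^{2J+2}(2\rho)^k\epsilon^{J+1}$, which proves (A10).

#### Refinement of the moment bound

For any $i$ and any list $I$ of length at most $k_0$,
$$
\frac1{l!}\sum_{j_1,\dots,j_l}g_{ij_1\dots j_l}\,\varpi(Ij_1\dots j_l)\le C(1+l)^{2k_0}(4\rho)^{-l}\varpi(I). \tag{A11}
$$
Indeed, if appending $j_1,\dots,j_l$ multiplies the weight by $\epsilon^{-s}$, then $s\le k_0$ and some $s$ of the new positions repeat earlier entries. There are at most $l^s(k_0+l)^s$ ways to choose these positions and the positions that they copy. Deleting them gains $\epsilon^s$ by (C3). By (C2), the remaining sum is at most $M(l-s)!(4\rho)^{s-l}$.

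**Lemma A4.** *Let $\mathcal M$ and $\mathcal M'$ act term by term on Taylor series in $u$. Suppose that*
$$
\mathcal M\{(z_i\partial_iG-1)\phi\}+\mathcal M'(z_i\partial_i\phi)=0
$$
*for all $i$ and all polynomials $\phi$. Then, for $1\le k<k_0$,*
$$
\|\mathcal M\|_k\le C\sum_{l>k}l^{2k_0}(4\rho)^{-l}\|\mathcal M\|_l+C\epsilon\max_{l<k}\|\mathcal M'\|_l.
$$

*Proof.* Take $\phi=u^I$ with $|I|=k-1$, and let $f_i=\mathcal M(u_iu^I)$. By (A7),
$$
\{(\mathrm{Id}+P)f\}_i=-\mathcal M(R_iu^I)-\mathcal M'\{(1+u_i)\partial_iu^I\}. \tag{A12}
$$

With $G_{i,l}=(1/l!)\sum_{j_1,\dots,j_l}\kappa_{ij_1\dots j_l}u_{j_1}\cdots u_{j_l}$, we have
$$
R_i=\sum_{l\ge2}G_{i,l}+u_i\sum_{l\ge1}G_{i,l}.
$$
Every monomial of $R_iu^I$ has degree greater than $k$. By (A11), the first term on the right of (A12) is bounded by $C\varpi(iI)\sum_{l>k}l^{2k_0}(4\rho)^{-l}\|\mathcal M\|_l$.

The second term vanishes unless $i$ occurs in $I$. In that case $\varpi(I)=\epsilon\varpi(iI)$, so the term is bounded by $C\epsilon\varpi(iI)\max_{l<k}\|\mathcal M'\|_l$.

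It remains to check that $(\mathrm{Id}+P)^{-1}$ preserves bounds proportional to $\varpi(iI)$. Write it as $\mathrm{Id}-Q$, where $Q=(\mathrm{Id}+P)^{-1}P$. By (C3) and (C4), $|Q_{ij}|\le M^2\epsilon$ and $\sum_j|Q_{ij}|\le M+1$. Treating separately the fewer than $k$ indices $j$ that occur in $I$, we obtain
$$
\sum_j|Q_{ij}|\,\varpi(jI)\le(M+1+kM^2)\varpi(I)\le C\varpi(iI).\qquad∎
$$

*Proof of Theorem 1.* We first identify the terms of the expansion. For fixed $G$, (3) gives
$$
\mathcal L^{(N)}\phi=\frac{[z^{N\mathbf 1}]\,\phi e^{NG}}{[z^{N\mathbf 1}]\,e^{NG}}\sim\sum_{j\ge0}N^{-j}\mathcal L_j\phi.
$$
Here $\mathcal L_0\phi=\phi(\mathbf 1)$, $\mathcal L_j1=0$ for $j\ge1$, and $\mathcal L_ju^I=0$ for $|I|>2j$. The functional $\mathcal L^{(N)}$ satisfies (A8) with a factor $1/N$ on the second term. Comparing powers of $N$,
$$
\mathcal L_j\{(z_i\partial_iG-1)\phi\}+\mathcal L_{j-1}(z_i\partial_i\phi)=0\qquad(j\ge0,\ \mathcal L_{-1}=0). \tag{A13}
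$$

Let a dot denote one partial derivative in $\theta$, and put
$$
\Gamma=\sum_{k\ge1}\frac1{k!}\sum_{|I|=k}\dot\kappa_Iu^I.
$$
Then $\dot{\mathcal E}_N=N\mathcal L^{(N)}\Gamma$ and $\mathcal L_0\Gamma=0$. Integrating this locally uniform expansion and comparing it with (A1) gives
$$
\dot{\mathcal E}_1=\mathcal L\Gamma,\qquad\dot{\tilde T}_j=\mathcal L_{j+1}\Gamma. \tag{A14}
$$
The limit $N\to\infty$ is used only to obtain the identities (A13) and (A14), so it need not be uniform in the dimension.

Next, apply Lemma A4 to (A13). Induction on $j$, with a downward induction on $k$ from $2j$ at each stage, gives
$$
\|\mathcal L_j\|_k\le C\epsilon^j\qquad(j\le J). \tag{A15}
$$

Now let $\mathcal R=\mathcal L-\sum_{j=0}^J\mathcal L_j$, so that $\mathcal R1=0$. By (A8) and (A13), Lemma A4 applies with $\mathcal M=\mathcal R$ and $\mathcal M'=\mathcal R+\mathcal L_J$. For $k\ge k_0$ we have $\|\mathcal R\|_k=\|\mathcal L\|_k$, which is bounded in (A10). With $\Delta=\max_{k<k_0}\|\mathcal R\|_k$, it follows that
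$$
\|\mathcal R\|_k\le C\sum_{k<l<k_0}\|\mathcal R\|_l+C\epsilon^{J+1}+C\epsilon\Delta\qquad(1\le k<k_0).
$$
Downward induction gives $\Delta\le C\epsilon^{J+1}+C\epsilon\Delta$. For small $\epsilon$ we conclude that $\|\mathcal R\|_k\le C(3\rho)^k\epsilon^{J+1}$ for every $k$.

In $\mathcal R\Gamma$, fix the first index of $I$, use $|\dot\kappa_I|\le g_I$ and (A11), and then sum over the $m$ values of that index. This yields $|\mathcal R\Gamma|\le Cm\epsilon^{J+1}$, which by (A1) and (A14) is (7) for $|\beta|=1$. The same summation with (A15) gives (8) for $|\beta|=1$.

For $|\beta|=2,3$ in (8), differentiate (A13) once or twice in $\theta$, with $\phi=u^I$. The derivatives of $\mathcal L_j$ satisfy (A12) with extra terms, in which a lower derivative of $\mathcal L_j$ acts on a derivative of $(z_i\partial_iG)u^I$. By (C2), (A11) and induction on the order of the derivative, these terms are at most $C\epsilon^j\varpi(iI)$. The proof of (A15) therefore also bounds the first two derivatives of $\mathcal L_j$ by $C\epsilon^j$. Differentiating (A14) gives (8).

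For $\beta=0$, fix $\theta$ and put $G_s=(1-s)\sum_iz_i+sG$ for $0\le s\le1$. This family satisfies the saddlepoint equation at $\mathbf 1$, and satisfies (C1)–(C4) with $s$ as the parameter. At $s=0$, every $\mathcal E_N$ vanishes, and hence so does every $\tilde T_j$. Integrating the first-derivative bounds over $s$ completes the proof. ∎

*Proof of Theorem 2.* By (7) with $J=1$, the function $\log L-\log\hat L$ is Lipschitz on the ball with constant $Cm\epsilon^2$. Strong concavity gives
$$
0\le\log L(\hat\theta_{\rm true})-\log L(\hat\theta_{\rm spa})\le-\tfrac12\ell|\delta|^2+Cm\epsilon^2|\delta|,
$$
which proves the first bound.

Under the further assumptions, (7) with $J=2$ shows that $\nabla_\theta(\log\hat L+T_1)=O(m\epsilon^3)$ at $\hat\theta_{\rm true}$. Expanding about $\hat\theta_{\rm spa}$ and using (8),
$$
\nabla_\theta^2\log\hat L(\hat\theta_{\rm spa})\,(\delta-\hat\delta)=O\big(m\epsilon^3+m\epsilon^2|\delta|+\ell|\delta|^2\big)=O(\ell\epsilon^3).\qquad∎
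$$

## Appendix 2

### Proof of Theorems 3–4

*Proof of Theorem 3.* Constants now depend only on $M$ and $D$. Change variables to $\zeta_i=nw_1(y_i)z_i$, which does not alter $G$. In (5), the coefficient $nw_k$ becomes $n^{1-k}r_k$.

Write $v_i=v(y_i)$, and define
$$
g^{(R)}_{i_1\dots i_k}=R^kn^{1-k}\int\prod_{l=1}^ke^{-|v_{i_l}-c|}\,dc.
$$
The condition on the pattern gives $\sum_je^{-b|v_j-c|}\le C_bn$ for each $b>0$, uniformly in $c$. Therefore
$$
g^{(R)}_{Ij}\le(R/n)\,g^{(R)}_I,\qquad\sum_jg^{(R)}_{Ij}\le CR\,g^{(R)}_I. \tag{A16}
$$
By (9) and (A16), $F$ is entire and
$$
|\partial_\theta^\beta\partial_IF(\zeta)|\le Cg_I^{(M)}\qquad(\zeta\in[0,1]^m,\ |I|\ge1,\ |\beta|\le3). \tag{A17}
$$

*Condition (C1).* Since $F(\zeta)\ge\sum_i\zeta_i$ for positive $\zeta$, the strictly convex function $F(e^t)-\sum_it_i$ is coercive. Hence the saddlepoint $\hat\zeta$ exists. From $\hat\zeta_i\partial_iF(\hat\zeta)=1$ and $\partial_iF\ge1$ we get $\hat\zeta_i\le1$. Then (A17) gives $p_i=\hat\zeta_i\ge1/\rho$ for a constant $\rho$.

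*Condition (C4).* We use the weighting argument of Combes and Thomas (1973). We have $\mathrm{Id}+P=\sum_ap_aaa^T\succeq\rho^{-1}\mathrm{Id}$, so also $\mathrm{Id}+sP\succeq\rho^{-1}\mathrm{Id}$. By (A17),
$$
0\le P_{jl}\le Cn^{-1}e^{-|v_j-v_l|/2}.
$$
Fix $i$, and let $\Omega$ be diagonal with entries $e^{-b|v_j-v_i|}$, where $0<b\le1/4$. The absolute row and column sums of $\Omega P\Omega^{-1}-P$ are at most $Cb$. For a small constant $b$, its Euclidean operator norm is thus at most $1/(2\rho)$.

If $(\mathrm{Id}+sP)f=f_0$ and $\|f_0\|_\infty\le1$, it follows that $|\Omega f|\le2\rho|\Omega f_0|\le Cn^{1/2}$. Hence
$$
|f_i|\le1+\Big(\sum_jP_{ij}^2\Omega_{jj}^{-2}\Big)^{1/2}|\Omega f|\le C,
$$
which proves (C4).

*Conditions (C2) and (C3).* By (A16) and (A17), the map $(t,\theta)\mapsto(e^{t_i}\partial_iF(e^t;\theta))_i$ has derivatives up to order three that are bounded in the maximum norm for $t\le0$. Its $t$-derivative at the saddlepoint is $\mathrm{Id}+P$.

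Implicit differentiation and (C4) give $\|\partial_\theta^\beta\log\hat\zeta\|_\infty\le C$ for $|\beta|\le3$. Differentiating $\kappa_I=\hat\zeta^I\partial_IF(\hat\zeta)$ now yields
$$
|\partial_\theta^\beta\kappa_I|\le C|I|^3g_I^{(M)}\le g_I^{(R)}
$$
for a large constant $R$. By (A16), conditions (C2) and (C3) hold with $g=g^{(R)}$ and $\epsilon=R/n$. Theorem 1 gives (10). ∎

For Theorem 4, rescale $\nu$ so that $\mu(\cdot;\theta_0)=1$. Since $\mu$ is bounded above and below, this preserves the hypotheses, with a larger $M$. It changes neither $\mathcal I$ nor the estimates. Let $\nu_n$ place mass $1/n$ at each record, and let $\langle\cdot,\cdot\rangle_n$ and $|\cdot|_n$ be the inner product and norm of $L^2(\nu_n)$.

Call a functional of a finite measure $\tau$ *regular* if $H(\tau)=\sum_{k\ge0}(1/k!)\int h_k\,d\tau^k$, with symmetric kernels satisfying $|h_k|\le C^{k+1}$. Its derivative is $H'(y;\tau)=\sum_{k\ge0}(1/k!)\int h_{k+1}(y,\cdot)\,d\tau^k$. We need a von Mises expansion for such functionals.

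**Lemma A5.** *If $H$ is regular, then*
$$
H(\nu_n)-H(\nu)-\int H'(\cdot;\nu)\,d(\nu_n-\nu)=O_P(n^{-1}),\qquad|H'(\cdot;\nu_n)-H'(\cdot;\nu)|_n=O_P(n^{-1/2}).
$$

*Proof.* Write $\nu_n=n^{-1}\sum_lU_l$, where the $U_l$ are i.i.d. with mean measure $\nu$. Their total masses have all exponential moments, and $\operatorname{var}\int f\,dU_l\le C\int f^2d\nu$.

Put $\tau_l=n^{-1}\{U_1+\dots+U_l+(n-l)\nu\}$. By Taylor's theorem,
$$
H(\tau_l)-H(\tau_{l-1})=n^{-1}\int H'(\cdot;\tau_{l-1})\,d(U_l-\nu)+O_{L^2}(n^{-2}).
$$
The leading terms are martingale differences, with variances at most $Cn^{-2}E\int H'(\cdot;\tau_{l-1})^2d\nu$. Hence $E\{H(\tau_l)-H(\nu)\}^2=O(1/n)$, uniformly in $l$. The same bound holds for each regular functional $H'(y;\cdot)$, uniformly in $y$.

Now repeat the decomposition for $H$ minus its linear part at $\nu$. Each martingale difference then has variance $O(n^{-3})$, which proves the first claim. For the second, apply the first to $\int\{H'(y;\tau)-H'(y;\nu)\}^2\tau(dy)$. This functional is regular, and it vanishes at $\nu$ together with its derivative. ∎

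*Proof of Theorem 4.* We work on the event $m\le2n\nu(S)$, whose probability tends to one. On this event Theorem 3 applies with $v$ constant.

Let $\Phi(\tau;\theta)=\sum_{k\ge1}(1/k!)\int w_k\,d\tau^k$. Write $\hat z_i=e^{t_i}/n$ and $\hat\tau=e^t\nu_n$. Up to a constant, $\log\hat L=\Lambda+\tilde T_0$, where
$$
\Lambda(\theta)/n=\Phi(\hat\tau;\theta)-\Phi(\nu;\theta)-\int t\,d\nu_n,
$$
and $t$ minimizes the right-hand side. By the proof of Theorem 3, $t$ and its $\theta$-derivatives up to order three are uniformly bounded. Thus the third derivatives of $\Lambda$ are $O(n)$. By (8), the derivatives of $\tilde T_0$ up to order three are $O(1)$.

Now set $\theta=\theta_0$. Because $w_1$ is bounded below, the function minimized by $t$ is strongly convex in $|\cdot|_n$ on sets bounded in the maximum norm. Its gradient at zero is $\Phi'(\cdot;\nu_n)-1$, and $\Phi'(\cdot;\nu)=\mu=1$. Lemma A5 therefore gives $|t|_n=O_P(n^{-1/2})$.

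For regular $H$, Taylor's theorem gives
$$
H(\hat\tau)=H(\nu_n)+\langle H'(\cdot;\nu_n),e^t-1\rangle_n+O_P(n^{-1}),\qquad \sup_y|H'(y;\hat\tau)-H'(y;\nu_n)|=O_P(n^{-1/2}).
$$
Together with Lemma A5, this shows that
$$
H(\hat\tau)-H(\nu)=o_P(1),\qquad|H'(\cdot;\hat\tau)-H'(\cdot;\nu)|_n=o_P(1), \tag{A18}
$$
and that $H(\hat\tau)-H(\nu)=O_P(n^{-1})$ whenever $H'(\cdot;\nu)=0$.

Singleton clusters give $\mathcal C\succeq(\inf w_1)\mathrm{Id}$, so $\mathcal I$ is finite and positive definite. Let $\psi=\mathcal C^{-1}\dot\mu$. We take the bounded version for which $\psi=\dot\mu-\int\mu_2(\cdot,y')\psi(y')\,\nu(dy')$ holds everywhere. Define
$$
\Psi(\tau)=\int\psi(y)\Phi'(y;\tau)\,\tau(dy),\qquad H=\nabla_\theta\Phi-\Psi.
$$
Then $H$ is regular and $H'(\cdot;\nu)=\dot\mu-\mathcal C\psi=0$. The saddlepoint equation is $e^{t_i}\Phi'(y_i;\hat\tau)=1$. It implies that $\Psi(\hat\tau)=\int\psi\,d\nu_n$, and that $e^t\Psi'(\cdot;\hat\tau)=(\mathrm{Id}+P)\psi$ at the records.

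For the score we obtain
$$
n^{-1}\nabla_\theta\Lambda=\nabla_\theta\Phi(\hat\tau)-\nabla_\theta\Phi(\nu)=\int\psi\,d(\nu_n-\nu)+O_P(n^{-1}).
$$
The central limit theorem gives $n^{-1/2}\nabla_\theta\log\hat L(\theta_0)\to N(0,\mathcal I)$ in distribution.

For the Hessian, put $b=e^t\nabla_\theta\Phi'(\cdot;\hat\tau)$. Implicit differentiation gives
$$
n^{-1}\nabla_\theta^2\Lambda=\nabla_\theta^2\Phi(\hat\tau)-\nabla_\theta^2\Phi(\nu)-\langle b,(\mathrm{Id}+P)^{-1}b^T\rangle_n.
$$
By (A18), both $b-\dot\mu$ and $b-(\mathrm{Id}+P)\psi=e^tH'(\cdot;\hat\tau)$ are $o_P(1)$ in $|\cdot|_n$. Since $\mathrm{Id}+P\succeq\rho^{-1}\mathrm{Id}$, it follows that $n^{-1}\nabla_\theta^2\log\hat L(\theta_0)\to-\mathcal I$ in probability.

The third-derivative bound now provides a fixed ball about $\theta_0$ on which $-\nabla_\theta^2\log\hat L\succeq cn\,\mathrm{Id}$, for some $c>0$, with probability tending to one. On this ball the saddlepoint MLE is unique, and
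$$
n^{1/2}(\hat\theta_{\rm spa}-\theta_0)=\mathcal I^{-1}n^{-1/2}\nabla_\theta\log\hat L(\theta_0)+o_P(1).
$$

The first bound of Theorem 2, with $\ell=cn$ and $\epsilon=C/n$, gives $\delta=O_P(n^{-2})$. Both MLEs are thus interior with probability tending to one, and the second part of Theorem 2 completes (11). Finally, (10) with $J=1$ transfers the quadratic expansion of $\log\hat L(\theta_0+n^{-1/2}h)$ to $\log L$, which proves local asymptotic normality. ∎
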